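\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title{Triangulating all Cappell-Shaneson knot complements\\ with few simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to a universal constant factor, the smallest ideal triangulation of the Cappell-Shaneson knot complement with monodromy $A$ has $\log(2+|\tr A|)$ four-dimensional simplices. More generally, for $n\geq 3$ we find the number of simplices needed for any linear $n$-torus bundle over the circle, punctured or not, up to a factor depending only on $n$.
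\end{abstract}

\section{Introduction}

Floyd and Hatcher \cite{FH} triangulated the hyperbolic punctured torus bundles by stacking one tetrahedron for each diagonal flip of the fibre. These triangulations are now known to be minimal \cite{JRST}. One dimension up, the bundles with fibre a punctured $3$-torus include the complements of the Cappell-Shaneson knots \cite{CS}. Budney, Burton and Hillman \cite{BBH} found an ideal triangulation $M$ with two $4$-simplices, or {\it pentachora}, and proved it homeomorphic to one of these complements. They asked for a PL equivalence, suggested triangulating the other complements in the manner of Floyd and Hatcher, and speculated that these knots occur early in a census. We determine, up to a constant factor, how many simplices each of the complements needs.

Let $T^n=\R^n/\Z^n$ with $n\geq3$. For $A\in GL_n(\Z)$ let $X(A)$ be the quotient of $T^n\times\R$ by $(p,s)\mapsto(Ap,s+1)$, and let $CS(A)\subset X(A)$ be the complement of the circle $p=0$. Both have a standard PL structure, coming from their affine structure. The {\it Cappell-Shaneson knot complements} are the manifolds $CS(A)$ with $A\in SL_3(\Z)$ and $\det(A-I)=\pm1$. Theorem \ref{csthm} says that the least number $N$ of pentachora in an ideal triangulation of such a complement satisfies
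$$4\log_5\max(1,|\tr A|-2)\ \leq\ N\ \leq\ C\log(2+|\tr A|),$$
with $C$ a universal constant. The upper bound is realised by PL triangulations, and the lower bound holds for all topological ones.

In Section \ref{generalsec} we remove all hypotheses on $A$. Let $h(A)$ be the least number such that some $GL_n(\Z)$-conjugate of $A$ has all entries at most $h(A)$ in absolute value. Theorem \ref{generalthm} says that, for every $n\geq3$ and every $A\in GL_n(\Z)$, the number of simplices needed to triangulate either $X(A)$ or $CS(A)$ lies between
$$C^{-1}\log\bigl(2h(A)\bigr)\qquad\text{and}\qquad C\log\bigl(2h(A)\bigr),$$
where $C$ depends only on $n$. Most of the work is in the lower bound for non-diagonalisable $A$. Neither the eigenvalues of $A$ nor the length of a presentation of the fundamental group is enough there, and we use higher homology with unipotent coefficients. We do not find the best constants, apart from one sharp inequality for a class of layered triangulations (Proposition \ref{sharp}).

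The closest earlier work is Issa's thesis \cite{Issa}. It constructs PL triangulations of the Cappell-Shaneson complements, $M$ among them, and so answers the PL question of \cite{BBH}. Faber and Murphy \cite{FM} have since verified the PL type of $M$ by computer. The idea of layering pentachora on a triangulated $3$-torus, and the identification of $M$, should be credited to Issa. We give a self-contained version because we need to count simplices. In dimension three, two-sided bounds for Anosov torus bundles are due to Lackenby and Purcell \cite{LP}. Bertolotti and Frigerio \cite{BF} showed that the bundle given by the $k$-th power of a Dehn twist needs linearly many tetrahedra, so Theorem \ref{generalthm} is false for $n=2$. For general $n$, Bertolotti and Hadziosmanovic \cite{BH} estimate a related quantity in terms of the spectral radius of $A$, namely the growth rate of integral simplicial volume in the cyclic covers of $X(A)$.

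As in \cite{BBH}, a {\it triangulation} is an unordered delta complex: simplices are glued by affine maps of their faces, and the interior of every face embeds. By a triangulation of $CS(A)$ we mean one of its one-point compactification in which the point at infinity is a vertex. It is {\it ideal} if there is no other vertex, and {\it PL} if the complement of that point is PL homeomorphic to $CS(A)$. The letter $C$ denotes constants depending only on $n$, and may change from line to line. We write $\chi_A(t)=\det(tI-A)$, and $\mu(A)=\prod\max(1,|\theta|)$, the product being over the roots of $\chi_A$ with multiplicity. This is the Mahler measure of $\chi_A$. Recall that the Mahler measure of a Laurent polynomial $P$ is the geometric mean of $|P|$ on the unit circle. It is multiplicative, and it is at least $1$ if $P\neq0$ has integer coefficients.

\section{Triangulating the Cappell-Shaneson knot complements}\label{cssec}

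A {\it superbase} is a set $S=\{a,b,c,d\}\subset\Z^3$ with sum zero, any three elements of which form a basis. We identify $S$ with $-S$. Take the tetrahedra $[0,a,a+b,a+b+c]$ for all orderings of $S$, together with their integer translates. They give a one-vertex triangulation $\Sigma(S)$ of $T^3$, with one tetrahedron for each of the six cyclic orderings. It is the usual subdivision of a cube about a long diagonal.

\begin{defn}
A {\it flip} replaces $S=\{a,b,c,d\}$ by $S'=\{a,-b,b+c,b+d\}$. For $A\in GL_3(\Z)$, let $\ell(A)$ be the least number of flips leading from a superbase $S$ to $AS$, minimised over $S$.
\end{defn}

Flips are the steps of Selling's reduction algorithm; see \cite{CoSl}. They connect any two superbases. Indeed, if we describe a superbase by three of its vectors, the three flips
$$(a,b,c)\to(a,-b,b+c)\to(a,c,-b-c)\to(a,-c,-b)$$
change the sign of one vector, up to order and overall sign. A flip followed by a change of sign is an elementary transvection, and these operations generate $GL_3(\Z)$.

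The four tetrahedra of $\Sigma(S)$ around the edge $[0,a+b]$ fill a centrally symmetric octahedron $O$, with diagonals $[0,a+b]$, $[a,b]$ and $[-c,-d]$. The four tetrahedra of $\Sigma(S')$ around $[a,b]$ fill the same octahedron. The remaining two, $[0,a,a+c,a+b+c]$ and $[0,a,a+d,a+b+d]$, belong to both triangulations.

Use the three diagonals, in the order listed, as coordinate axes, so that $O=\{|x|+|y|+|z|\leq1\}$. The polytope
$$\{(x,y,z,s): |y|\leq s\leq 1-|x|-|z|\}$$
is cut by $z=0$ into two pentachora, whose vertices lie over $\{0,a,b,a+b,-c\}$ and $\{0,a,b,a+b,-d\}$. Its lower boundary is the old triangulation of $O$ and its upper boundary is the new one. Subtracting $|y|$ from $s$ identifies it piecewise linearly with the region $0\leq s\leq\beta$ over $O$, where $\beta=1-|x|-|y|-|z|$. We call this the {\it layer} of the flip, and extend $\beta$ by zero to a PL function on $T^3$.

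\begin{prop}\label{layering}
Let $S_0,\dots,S_m=AS_0$ be a sequence of $m\geq1$ flips, extended to all integers by $S_{k+m}=AS_k$. Suppose that no vector is an edge of every $\Sigma(S_k)$. Then stacking the layers gives an ideal PL triangulation of $CS(A)$ with $2m$ pentachora. The supposition holds if no eigenvalue of $A$ is a root of unity.
\end{prop}

\begin{proof}
The common edges form a finite $A$-invariant set of non-zero vectors, which gives the last statement.

Let $\beta_k$ belong to the flip from $S_k$ to $S_{k+1}$. Define PL functions $\eta_k$ on $T^3$ by $\eta_0=0$ and $\eta_{k+1}=\eta_k+\beta_k$, and place the $k$-th layer in $T^3\times\R$ between the graphs of $\eta_k$ and $\eta_{k+1}$. By the supposition and periodicity, there is $j\geq1$ such that no $jm+1$ consecutive triangulations have a common edge. A point $p\neq0$ lies in an open simplex of $\Sigma(S_k)$ of positive dimension, and this simplex persists until a flip with $\beta(p)>0$ occurs. So $\eta_{k+jm}>\eta_k$ on $T^3\setminus0$, for all $k$.

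It follows that the layers, with their common vertex removed, form a locally finite cover of the open set
$$\Omega=\{(p,s):p\neq0,\ \inf_k\eta_k(p)<s<\sup_k\eta_k(p)\},$$
and they meet along common faces. The PL homeomorphism $D(p,s)=(Ap,s+\eta_m(Ap))$ carries the $k$-th layer simplicially to the $(k+m)$-th. Each open face in $\Omega$ lies in finitely many layers, so it is preserved by no non-zero power of $D$. Thus $\Omega/D$ has an ideal triangulation with $2m$ pentachora.

It remains to identify $\Omega/D$. The slab $0\leq s\leq\eta_{jm}(p)$, $p\neq0$, is a fundamental domain for $D^j$. Choose a locally finite triangulation of $T^3\setminus0$, with ordered vertices, on whose simplices $\eta_{jm}$ is affine. The standard subdivision of prisms gives a PL homeomorphism from the slab to $(T^3\setminus0)\times[0,j]$ preserving $p$. Its second coordinate extends to a PL function $\sigma_0:\Omega\to\R$ with $\sigma_0\circ D^j=\sigma_0+j$, which increases strictly from $-\infty$ to $\infty$ on each vertical interval. The average
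$$\sigma=\frac1j\sum_{i=0}^{j-1}\sigma_0\circ D^i$$
increases in the same way, and satisfies $\sigma\circ D=\sigma+1$. So $(p,\sigma):\Omega\to(T^3\setminus0)\times\R$ is a PL homeomorphism conjugating $D$ to $(p,s)\mapsto(Ap,s+1)$.
\end{proof}

The triangulation $M$ comes from a single flip. Let $\rho=1.3247\ldots$ be the real root of $t^3=t+1$, so that also $\rho^5=\rho^4+1$. Identify $\Z^3$ with $\Z[\rho]\subset\R$ and let $A$ be multiplication by $\rho$, the inverse of the matrix used in \cite{BBH}. The flip of $(a,b,c,d)=(\rho^5,-\rho^4,\rho,-\rho^3)$ is $-\rho S$. Number the vertices of the two pentachora $G$ and $R$ from $0$ to $4$ in increasing order. Their successive differences are $(\rho^2,\rho,1,\rho^4)$ and $(\rho^4,1,\rho,\rho^2)$. Every gluing has the form $x\mapsto\rho^kx+v$, and this forces the order-preserving pairings
$$G_{0124}\sim G_{1234},\quad R_{0134}\sim G_{0123},\quad R_{0124}\sim G_{0234},\quad R_{1234}\sim G_{0134},\quad R_{0123}\sim R_{0234}.$$
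These are the gluings that define $M$.

To bound $\ell(A)$ we first look for a conjugate of $A$ with small entries. This is classical geometry of numbers.

\begin{lem}\label{lattice}
Let $R\geq2$.
\begin{enumerate}
\item[(a)] Suppose a sublattice of $\Z^n$ of index at most $R$ has a basis in which the (rational) matrix of $A$ has entries at most $R$ in absolute value. Then $h(A)\leq R^C$.
\item[(b)] Let $F$ be an endomorphism of a lattice of rank $m\leq n$, with irreducible characteristic polynomial and eigenvalues of modulus at most $R$. Then for some lattice vector $v$, the vectors $v,Fv,\dots,F^{m-1}v$ span a sublattice of index at most $R^C$. In this basis the entries of $F$ are at most $R^C$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), Hermite normal form gives a basis of $\Z^n$ in which the given basis vectors have coordinates between $0$ and $R$. The change of basis and its inverse then have entries bounded by $R^C$.

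For (b), since $F$ is diagonalisable over $\C$ there is a Euclidean norm with $\|F\|\leq R$. Scale it so that the lattice has covolume $1$. Minkowski's theorem gives a lattice vector $v\neq0$ with $|v|\leq\sqrt m$. The vectors $v,\dots,F^{m-1}v$ are independent by irreducibility, and the index of their span is at most $\prod|F^iv|\leq R^C$. In this basis $F$ is a companion matrix.
\end{proof}

Small entries give short words, by a theorem of Lubotzky, Mozes and Raghunathan.

\begin{thm}[\cite{LMR}]\label{lmr}
Let $n\geq3$ and fix a finite generating set of $GL_n(\Z)$. An element whose entries are at most $R$ in absolute value has word length at most $C\log(2R)$.
\end{thm}

This is usually stated for the index two subgroup $SL_n(\Z)$. Each generator of $GL_3(\Z)$ moves a fixed superbase by a bounded number of flips, and $\ell$ is invariant under conjugation. Hence
\begin{equation}\label{ellbound}
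\ell(A)\leq C\log\bigl(2h(A)\bigr).
\end{equation}

The lower bound is an Alexander module version of the determinant estimate that Matveev and Pervova \cite{MP} used for $3$-manifolds.

\begin{prop}\label{mahler}
Let $A\in GL_3(\Z)$. Every ideal triangulation of $CS(A)$, PL or not, has at least $4\log_5\mu(A)$ pentachora.
\end{prop}

\begin{proof}
Let $f_i$ be the number of $i$-simplices. Then $2f_3=5f_4$. The Euler characteristic gives $f_1-f_2+f_3-f_4=0$, and since the edge links are spheres, $3f_2-6f_3+10f_4=2f_1$. So $f_4=2f_1$, as is also noted in \cite{Spun}.

The vertex link has the homotopy type of the end of $CS(A)$, an $S^2$-bundle over $S^1$. Its preimage in the infinite cyclic cover is therefore connected and simply connected. After truncating the vertex, the first homology of the cover relative to its boundary is thus $\Z^3$, with a generator $t$ of the covering group acting as $A$. The relative chain complex presents this $\Z[t^{\pm1}]$-module by a matrix with a row for each edge and a column for each triangle. Each column is a sum of three terms, each a basis vector times some $\pm t^k$.

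Some $f_1\times f_1$ minor is non-zero, and it is divisible by $\chi_A$. If a column of the minor consists of a single entry $\pm3t^k$, divide that column by $3$. The resulting determinant $P$ is still divisible by $\chi_A$ in $\Z[t^{\pm1}]$, because $\chi_A$ is monic. In each column the squares of the coefficients now sum to at most $5$, so the squared norm of the column has mean at most $5$ on the unit circle. By Hadamard's inequality and the concavity of the logarithm, the Mahler measure of $P$ is at most $5^{f_1/2}$. Hence $\mu(A)\leq5^{f_4/4}$.
\end{proof}

\begin{thm}\label{csthm}
Let $A\in SL_3(\Z)$ with $\det(A-I)=\pm1$. The knot complement $CS(A)$ has an ideal PL triangulation with
$$2\ell(A)\leq C\log(2+|\tr A|)$$
pentachora. Every ideal triangulation of it has at least $4\log_5\max(1,|\tr A|-2)$ pentachora.
\end{thm}

\begin{proof}
With $r=\tr A$ we have $\chi_A=t^3-rt^2+(r\pm1)t-1$. This is odd at $t=\pm1$, so it is irreducible, and its roots are not roots of unity. Proposition \ref{layering} gives the triangulation. The roots have modulus at most $2+|r|$, so $h(A)\leq(2+|r|)^C$ by Lemma \ref{lattice}, and (\ref{ellbound}) gives the upper bound. The lower bound follows from Proposition \ref{mahler}, since $|r|\leq\sum\max(1,|\theta|)\leq\mu(A)+2$.
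\end{proof}

\begin{cor}
There are constants $b>a>1$ such that, for all large $N$, the number of homeomorphism types of Cappell-Shaneson knot complements having an ideal triangulation with at most $N$ pentachora is between $a^N$ and $b^N$.
\end{cor}

\begin{proof}
The companion matrices of $t^3-rt^2+(r-1)t-1$, $r\geq0$, give distinct complements, since their Alexander polynomials have absolute value $2r+1$ at $t=-1$. This gives the lower bound. Conversely, $N$ pentachora force $|\tr A|\leq5^{N/4}+2$, hence $h(A)\leq C^N$, which leaves exponentially many conjugacy classes.
\end{proof}

For triangulations resembling those of Proposition \ref{layering} we can find the best constant in Proposition \ref{mahler}. Call an ideal triangulation of $CS(A)$ {\it layered} if the pentachora of its infinite cyclic cover can be stacked one at a time, in a periodic order, each performing a $2\to3$ or $3\to2$ Pachner move on a one-vertex triangulation of the fibre $T^3$. Call it {\it unfolded} if no triangle of the cover has two sides on the same edge. The triangulations of Proposition \ref{layering} have both properties: a layer is a $2\to3$ move followed by a $3\to2$ move, and two sides of a triangle are independent vectors.

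\begin{prop}\label{sharp}
Let $A\in GL_3(\Z)$. An unfolded layered triangulation of $CS(A)$ has at least $2\log_\rho\mu(A)$ pentachora. Equality holds for every finite cyclic cover of $M$.
\end{prop}

\begin{proof}
Suppose there are $N$ pentachora. Number the $2\to3$ moves consecutively. There are $N/2$ of them in a period, and each creates one edge. Let $\pm w_k\in\Z^3$ be the class of edge $k$.

Say move $k$ acts on tetrahedra $uabc$ and $vabc$, creating $uv$. As the triangulation is unfolded, at most one of $ua,ub,uc$ and at most one of $va,vb,vc$ is edge $k-1$. So we may assume that neither $ua$ nor $va$ is. These two are different edges, being sides of the triangle $uav$. Hence $|w_k|\leq|w_i|+|w_j|$ for some $i<j\leq k-2$.

Choose $K$ so that $|w_i|\leq K\rho^i$ for the edges of the fibre just before move $1$. Since $\rho^{k-3}+\rho^{k-2}=\rho^k$, induction gives $|w_k|\leq K\rho^k$ for all $k\geq1$. The edges of a fibre generate $\Z^3$, and (replacing $A$ by its inverse if necessary) $w_{k+N/2}=\pm Aw_k$. So $A$ has spectral radius at most $\rho^{N/2}$. Reversing the order gives the same for $A^{-1}$. For a $3\times3$ matrix of determinant $\pm1$, the larger of these two radii is $\mu(A)$. Finally, the $k$-fold cyclic cover of $M$ has $N=2k$ and $\mu=\rho^k$.
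\end{proof}

\section{Triangulating an arbitrary torus bundle}\label{generalsec}

Now let $n\geq3$ and let $A\in GL_n(\Z)$ be arbitrary.

\begin{prop}\label{upper}
Both $X(A)$ and $CS(A)$ have PL triangulations with at most $C\log(2h(A))$ simplices. For $n=3$ the triangulation of $CS(A)$ can be taken ideal.
\end{prop}

\begin{proof}
Fix a simplicial triangulation $\Sigma$ of $T^n$ by affine simplices, with $0$ as a vertex. For each $g$ in a finite symmetric generating set of $GL_n(\Z)$, fix a PL triangulation of $T^n\times[0,1]$ which is $\Sigma$ on the bottom and $g\Sigma$ on the top, and has $0\times[0,1]$ as a subcomplex. For instance, put a common subdivision on the middle level and cone the prisms in order of dimension.

By Theorem \ref{lmr}, after conjugating $A$ we can write $A=g_1\cdots g_m$ with $1\leq m\leq C\log(2h(A))$. Stack the images of the blocks for $g_k$ under $g_1\cdots g_{k-1}$, and glue the bottom to the top by $A$. This triangulates $X(A)$ with at most $Cm$ simplices. For $CS(A)$, subdivide barycentrically twice, and replace the regular neighbourhood of the circle $p=0$ by the cone on its boundary.

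For $n=3$, take a shortest sequence of flips from some $S$ to $AS$. Precede it by a detour of bounded length to a superbase whose triangulation shares no edge with $\Sigma(S)$, and back. Then apply Proposition \ref{layering} and (\ref{ellbound}).
\end{proof}

For the lower bound, fix a finite simplicial complex $Y$, with $N$ simplices, which is homotopy equivalent to $X(A)$ or to $CS(A)$. Call a number {\it bounded} if its absolute value is at most $C$, and {\it small} if it is at most $C^N$. We must show that $h(A)$ is small. We do this by bounding certain torsion groups defined by the exterior powers of $A$, transferring the bound to the nilpotent part of $A$, and then constructing a basis.

The inclusion $CS(A)\to X(A)$ is $(n-1)$-connected. So $Y$ and $X(A)$ have the same fundamental group, and the same homology with any local coefficients in degrees at most $n-2$. In those degrees the infinite cyclic cover $\widetilde Y$ has $H_j(\widetilde Y)=\Lambda^j\Z^n$, with $t$ acting as $\Lambda^jA$. We represent each class in $H^1(Y;\C)$ by the unique cocycle vanishing on a fixed maximal tree. Let $\phi$ be the integer cocycle defining $\widetilde Y$. The chain complex of $\widetilde Y$ over $\Z[t^{\pm1}]$ has boundary
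\begin{equation}\label{bdry}
\partial_j[v_0,\dots,v_j]=t^{\phi(v_0v_1)}[v_1,\dots,v_j]+\sum_{i\geq1}(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_j].
\end{equation}

\begin{lem}\label{eigen}
$\mu(A)\leq3^{N/2}$. In particular the eigenvalues of $A$ are small.
\end{lem}

\begin{proof}
Over $\Q[t^{\pm1}]$ the torsion submodule of $\coker\partial_2$ is $H_1(\widetilde Y;\Q)$, which has order $\chi_A$. So $\chi_A$ divides a non-zero minor of $\partial_2$, with quotient in $\Z[t^{\pm1}]$. On the unit circle the minor has modulus at most $3^{N/2}$, by Hadamard's inequality.
\end{proof}

For an integer matrix $B$, let $\tau(B)$ be the order of the torsion subgroup of $\coker B$. It is the greatest common divisor of the minors of size $\rank B$. Call a monic irreducible factor $f$ of $\chi_A$ {\it defective} if $A$ is not diagonalisable on its $f$-primary subspace. Given such an $f$, write $m$ for its degree and $\epsilon=\pm1$ for the product of its roots. As $f^2$ divides $\chi_A$ we have $m\leq n/2$, and hence $m\leq n-2$.

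The case $s=1$ of the next proposition is the familiar estimate of Gabber \cite{Sou}. The difficulty for $s>1$ is that we have no bound on $\phi$ in advance when $b_1(Y)>1$.

\begin{prop}\label{torsion}
If $f$ is defective and $1\leq s\leq2^n$, then $\tau\bigl((\Lambda^mA-\epsilon)^s\bigr)$ is small.
\end{prop}

\begin{proof}
{\it Step 1: reduction to matrices of bounded rank.} For a complex cocycle $\psi$, let $W_\psi$ be the local system with fibre $\C[u]/(u^s)$ and holonomy $\epsilon^\phi(1+u)^\psi$. Its boundary maps $\partial_j^\psi$ are obtained by putting this holonomy in place of $t^\phi$ in (\ref{bdry}). The substitution $t=\epsilon(1+u)$ identifies $W_\phi$ with the complexification of $\Z[t^{\pm1}]/(t-\epsilon)^s$. Multiplication by $(t-\epsilon)^s$ on the chains of $\widetilde Y$ gives an exact sequence
\begin{equation}\label{ses}
0\to\coker(\Lambda^mA-\epsilon)^s\to H_m\bigl(Y;\Z[t^{\pm1}]/(t-\epsilon)^s\bigr)\to\ker(\Lambda^{m-1}A-\epsilon)^s\to0.
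\end{equation}

Let $j$ be $m$ or $m+1$. At $u=0$ the matrix $\partial_j^\psi$ becomes an integer matrix $D_j$, independent of $\psi$, with $j+1$ non-zero entries $\pm1$ in each column. Choose a non-singular square submatrix $P_0$ of $D_j$ of maximal size. Its determinant $d_j$ and its cofactors are small by Hadamard's inequality. Let $P$ be the corresponding submatrix of $\partial_j^\psi$, and write
$$\partial_j^\psi=\begin{pmatrix}P&Q\\Q'&Q''\end{pmatrix},\qquad Z_j(\psi)=Q''-Q'P^{-1}Q,\qquad P^{-1}=\sum_{i<s}(I-P_0^{-1}P)^iP_0^{-1}.$$
From now on regard these as complex matrices, using the basis $1,u,\dots,u^{s-1}$. Then $\det P=d_j^s$ and $\rank\partial_j^\psi=s\rank D_j+\rank Z_j(\psi)$. Therefore
\begin{equation}\label{dimension}
\dim H_m(Y;W_\psi)=s\dim(\ker D_m/\operatorname{im}D_{m+1})-\rank Z_m(\psi)-\rank Z_{m+1}(\psi).
\end{equation}
Here $\ker D_m/\operatorname{im}D_{m+1}$ is a homology group of $X(A)$ with coefficients of rank one, and has bounded dimension by the Wang sequence. So the ranks of the $Z_j(\psi)$ are bounded.

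Suppose $\psi=\sum x_i\psi_i$, where the $\psi_i$ are a bounded number of integer cocycles with small values. The formula for $Z_j$ involves a bounded number of matrix operations, and the coefficient of $u^k$ in $(1+u)^\psi$ is $\binom{\psi}{k}$. Hence the entries of $s!\,d_j^sZ_j(\psi)$ are polynomials in the $x_i$ of degree less than $s$, with small integer coefficients.

\medskip
{\it Step 2: if the nilpotent part of $A$ has rank at least $2$ on the $f$-primary subspace, then $\phi$ has small values.} Take $s=2^n$. We claim that
\begin{equation}\label{strict}
\dim H_m(Y;W_\psi)<\dim H_m(Y;W_\phi)\qquad\text{whenever }\psi\notin\C\phi.
\end{equation}
Such a $\psi$ restricts to a non-zero $A$-invariant functional on $V=H_1(T^n;\C)$. Let $V'$ be its kernel, so that $\Lambda^jV/\Lambda^jV'\cong\Lambda^{j-1}V'$ equivariantly. Let $e_j$ and $e'_j$ be the dimensions of the generalised $\epsilon$-eigenspaces in $\Lambda^jV$ and $\Lambda^jV'$. Let $k_j\leq e_j'$ be the number of Jordan blocks in the latter. By (\ref{ses}),
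$$\dim H_m(Y;W_\phi)=e_m+e_{m-1}=e'_m+2e'_{m-1}+e'_{m-2}.$$

Filtering $W_\psi$ by powers of $u$ gives a spectral sequence converging to $H_*(T^n;W_\psi)$, compatible with the monodromy. Its first page is $\Lambda^*V\otimes\C[u]/(u^s)$, with monodromy $\epsilon\Lambda^*A$, and its first differential is $\pm u$ times contraction with $\psi$. Contraction with $\psi$ has kernel and image $\Lambda^*V'$, so the next page is $\Lambda^jV'\oplus\Lambda^{j-1}V'$ in degree $j$. The number of Jordan blocks with a given eigenvalue is subadditive in extensions and does not increase on passing to subquotients. So the monodromy has at most $k_j+k_{j-1}$ blocks with eigenvalue $1$ on $H_j(T^n;W_\psi)$, and the Wang sequence gives
$$\dim H_m(Y;W_\psi)\leq k_m+2k_{m-1}+k_{m-2}.$$

Let $V_\theta$ denote the generalised eigenspaces of $A$. For a root $\theta$ of $f$, either $V_\theta\subset V'$, or $f=t-1$ and $V_\theta\cap V'$ is a hyperplane in $V_\theta$. In both cases the nilpotent part of $A$ is non-zero on $V_\theta\cap V'$; in the second case this uses the rank hypothesis. So the summand $\bigotimes_{f(\theta)=0}(V_\theta\cap V')$ of $\Lambda^mV'$, whose only eigenvalue is $\epsilon$, is not diagonalisable. Thus $k_m<e'_m$, which proves (\ref{strict}).

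For $x\neq0$ the ring automorphism $u\mapsto(1+u)^x-1$ carries $\partial_j^\phi$ to $\partial_j^{x\phi}$. By (\ref{dimension}) and (\ref{strict}), the non-zero solutions of
$$\rank Z_j(\psi)\leq\rank Z_j(\phi),\qquad j=m,m+1,$$
are therefore exactly the non-zero multiples of $\phi$. Now $H^1(Y;\C)$ has dimension at most $n+1$, and by Cramer's rule it has a basis of integer cocycles $\psi_i$ with small values. In the coordinates $x_i$ the two inequalities say that certain minors of bounded size vanish. By Step 1 these are polynomial equations of bounded degree with small integer coefficients. They span a space of bounded dimension, so a bounded number of them suffice. Set equal to $1$ a coordinate which is non-zero for $\phi$. The resulting system has exactly one complex solution.

For systems with a given number of equations and unknowns and a given degree, the solution, where it is unique, is a function of the coefficients whose graph is constructible over $\Q$. Such a function is given piecewise by finitely many rational functions over $\Q$ \cite[\S3.2]{Mar}. So the coordinates of our solution have small numerators and denominators. Clearing denominators gives a non-zero integer cocycle with small values which is a multiple of $\phi$. As $\phi$ is primitive it is an integer multiple, so $\phi$ has small values.

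\medskip
{\it Step 3: the torsion.} Suppose that $\phi$ has small values, or that $s=1$. The integer matrix $\partial^\phi_{m+1}$ has a non-zero minor of maximal size, equal up to sign to $d_{m+1}^s$ times a minor of $Z_{m+1}(\phi)$ of bounded size. (For $s=1$ it is just $d_{m+1}$.) This is small by Step 1, so $\tau(\partial^\phi_{m+1})$ is small. By (\ref{ses}), $\coker(\Lambda^mA-\epsilon)^s$ embeds in $\coker\partial^\phi_{m+1}$, and we are done.

By Step 2, the only remaining case is that $s\geq2$ and the nilpotent part has rank $1$ on the $f$-primary subspace. The roots of $f$ all have the same Jordan type, so then $m=1$, and the Jordan blocks at $\epsilon$ have size at most $2$. Thus $B=(A-\epsilon)^s$ is invertible on $B\Q^n$. Its determinant $\delta$ there is a small integer by Lemma \ref{eigen}. By the Cayley-Hamilton theorem $\delta$ kills $(\Z^n\cap B\Q^n)/B\Z^n$, so $\tau(B)\leq|\delta|^n$.
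\end{proof}

Next we pass from the exterior powers back to $A$. Let $g$ be the product of the distinct monic irreducible factors of $\chi_A$, and let $\Delta\neq0$ be its discriminant, which is small. Newton's method expresses the semisimple part of any $n\times n$ matrix $B$ with $g(B)$ nilpotent as a universal integer polynomial in $B$, the coefficients of $g$, and $\Delta^{-1}$. So for a bounded exponent $a$ the Jordan decomposition
$$\Delta^aA=F+U,\qquad F\text{ diagonalisable},\quad U\text{ nilpotent},\quad FU=UF,$$
consists of integer matrices, given by universal integer polynomials in $A$ and the coefficients of $g$.

\begin{prop}\label{nilpotent}
$\tau(U^k)$ is small for all $k\geq1$.
\end{prop}

\begin{proof}
We may assume $k<n$. Consider tuples consisting of a complex $n\times n$ matrix $B$ and a monic complex polynomial $g_f$ for each monic irreducible factor $f$ of $\chi_A$. The universal formulas, applied to $B$ and $\prod g_f$, make $\Delta$ and $U$ polynomial functions of the tuple. Let $\mathcal Z^\circ$ be the set of tuples such that:
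\begin{itemize}
\item each $g_f$ has the same degree and constant term as $f$;
\item the roots of $\prod g_f$ are simple, and they are the eigenvalues of $B$;
\item the Jordan type of $B$ at each root of $g_f$ is the Jordan type $\lambda_f$ of $A$ at a root of $f$;
\item $\rank(\Lambda^mB-\epsilon)^s=\rank(\Lambda^mA-\epsilon)^s$ for each defective $f$ and each $s\leq2^n$.
\end{itemize}
This set is constructible over $\Q$ and contains the integer point $(A,(f))$. For a given $n$ there are only finitely many possibilities for it. Let $\mathcal Z$ be its closure, which is the same in the Zariski and the usual topology.

Let $I$ be the ideal generated by the minors of the polynomial matrix $U^k$ whose size is its rank at $(A,(f))$. Define ideals in the same way for the matrices $(\Lambda^mB-\epsilon)^s$ in the last condition, and let $J$ be the product of all these with $(\Delta)$. We claim that at a point of $\mathcal Z$ where $J$ does not vanish, neither does $I$.

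Write such a point as a limit of points of $\mathcal Z^\circ$, with matrices $B_i\to B$. As $\Delta\neq0$ the eigenvalues stay apart. After conjugating the $B_i$ by matrices tending to the identity, we may assume they have the same generalised eigenspaces $V_\theta$ as $B$. The Jordan type $\nu_\theta$ of $B$ at a root $\theta$ of $g_f$ is dominated by $\lambda_f$. If $f$ is not defective this forces $\nu_\theta=\lambda_f$.

Suppose $f$ is defective. Split $\Lambda^m\C^n$ into tensor products of exterior powers of the $V_\theta$. On each summand the rank of $(\Lambda^mB_i-\epsilon)^s$ can only drop in the limit. The total rank does not drop, since $J$ does not vanish. So there is no drop on the summand $\bigotimes_{g_f(\theta)=0}V_\theta$, where the only eigenvalue is $\epsilon$. Hence the tensor product of the $\nu_\theta$ has the same Jordan type as the tensor product of $m$ copies of $\lambda_f$. For a Jordan type $\nu$ with block sizes $l_1,l_2,\dots$, put
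$$w(\nu)=\frac{\sum(l_i^3-l_i)}{3\sum l_i}.$$
This is the mean square of the weights of the corresponding representation of $\mathfrak{sl}_2$, so it is additive under tensor products. By convexity it is strictly increasing in the dominance order. From $\sum w(\nu_\theta)=m\,w(\lambda_f)$ we conclude again that every $\nu_\theta$ equals $\lambda_f$. So the rank of $U^k$ does not drop, which proves the claim.

By the Nullstellensatz there are positive integers $c$ and $e$, depending only on $\mathcal Z^\circ$ and $k$, such that $cJ^e\subset I+I(\mathcal Z)$ in the polynomial ring over $\Z$. Evaluating at $(A,(f))$, we find that
$$\tau(U^k)\quad\text{divides}\quad c\Bigl(\Delta\prod_{f,s}\tau\bigl((\Lambda^mA-\epsilon)^s\bigr)\Bigr)^e.$$
Since $c$ and $e$ are bounded, this is small by Proposition \ref{torsion}.
\end{proof}

The last ingredient is an integral form of the construction of a Jordan basis.

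\begin{prop}\label{basis}
Let $F$ and $U$ be commuting integer $n\times n$ matrices, and let $R\geq2$. Suppose $F$ is diagonalisable over $\C$ with eigenvalues of modulus at most $R$, and $U$ is nilpotent with $\tau(U^k)\leq R$ for all $k$. Then some sublattice of $\Z^n$ of index at most $R^C$ has a basis in which the entries of $F$ and $U$ are at most $R^C$ in absolute value.
\end{prop}

\begin{proof}
First we find approximate complements, by the usual averaging argument. Let $L'\subset L$ be $F$-invariant lattices in $\Z^n$ with $L/L'$ torsion-free, and let $\pi:L\to L'$ be a projection of abelian groups. Let $q$ be the minimal polynomial of $F$, write $(q(x)-q(y))/(x-y)=\sum c_{ij}x^iy^j$, and put $\pi'=\sum c_{ij}F^i\pi F^j$. Then $\pi':L\to L'$ commutes with $F$ and restricts to $q'(F)$ on $L'$. As $q$ has simple roots, $\ker\pi'$ is an invariant lattice meeting $L'$ trivially. Moreover $L/(L'+\ker\pi')$ embeds in $L'/q'(F)L'$, which has order at most $R^C$.

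Applying this repeatedly, and then Lemma \ref{lattice}(b), we see that every $F$-invariant lattice in $\Z^n$ has an invariant sublattice of index at most $R^C$ with a basis in which the entries of $F$ are bounded by $R^C$.

Let $K_k\subset\Z^n$ be the kernel of $U^k$, and let $K'_k$ be the saturation of $K_{k-1}+UK_{k+1}$ in $K_k$. The map $U^{k-1}$ embeds the finite group $K_k'/(K_{k-1}+UK_{k+1})$ in $\coker U^k$. Indeed, if $x\in K_k$ and $U^{k-1}x=U^ky$, then $y\in K_{k+1}$ and $x-Uy\in K_{k-1}$. So this group has order at most $R$. By the previous two paragraphs there are invariant lattices $L_k\subset K_k$, rationally complementary to $K_k'$ and with bases in which $F$ is bounded by $R^C$, and a positive integer $d\leq R^C$, such that
$$dK_k\subset K_{k-1}+UK_{k+1}+L_k\qquad(1\leq k\leq n).$$

Put $L=\sum_k\sum_{i<k}U^iL_k$, which is $U$-invariant. As $K_{n+1}=K_n=\Z^n$, we have $dK_n\subset K_{n-1}+L$. If $d^jK_{k+1}\subset K_k+L$, then $d^{j+1}K_k\subset K_{k-1}+UK_k+L=K_{k-1}+L$. It follows that $d^{n^2}\Z^n\subset L$, so $L$ has index at most $R^C$. The rank of $L_k$ is the number of Jordan blocks of $U$ of size $k$, so the sum defining $L$ is direct. Use the bases of the $L_k$ and their images under the $U^i$. Then $U$ has entries $0$ and $1$, and $F$ is block diagonal with entries bounded by $R^C$.
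\end{proof}

\begin{thm}\label{generalthm}
For each $n\geq3$ there is a constant $C$ with the following property. For every $A\in GL_n(\Z)$, the least number of $(n+1)$-simplices in a triangulation of $X(A)$, and likewise of $CS(A)$, lies between $C^{-1}\log(2h(A))$ and $C\log(2h(A))$. The upper bound is realised by PL triangulations. The lower bound also holds for the total number of simplices in any finite simplicial complex of the same homotopy type.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{upper}. For a complex $Y$ as above, Lemma \ref{eigen} and Proposition \ref{nilpotent} let us apply Proposition \ref{basis} with $R$ small. As $A=\Delta^{-a}(F+U)$, Lemma \ref{lattice}(a) gives $h(A)\leq C^N$.

Given a triangulation of $X(A)$, take $Y$ to be its second barycentric subdivision. For $CS(A)$, also delete the open star of the point at infinity. In either case $N$ is at most a bounded multiple of the original number of $(n+1)$-simplices.
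\end{proof}

\begin{cor}
If $A$ is diagonalisable over $\C$, then $h(A)$ may be replaced by $\mu(A)$ in Theorem \ref{generalthm}. In particular, in every dimension the Alexander polynomial $\chi_A$ of a Cappell-Shaneson knot determines the number of simplices needed for its complement, up to a factor depending only on the dimension.
\end{cor}

\begin{proof}
We always have $\mu(A)\leq(n\,h(A))^n$. Proposition \ref{basis} with $F=A$ and $U=0$, together with Lemma \ref{lattice}(a), gives $h(A)\leq(2\mu(A))^C$. The matrices of \cite{CS} satisfy $\det(\Lambda^jA-I)=\pm1$ for $1\leq j\leq n/2$. A factor of $\chi_A$ of such a degree $j$ would give $\Lambda^jA$ an eigenvalue $\pm1$ and make this determinant even. So $\chi_A$ is irreducible, and $A$ is diagonalisable.
\end{proof}

The lower bound in Theorem \ref{generalthm} cannot be obtained from presentations of the fundamental group. Take $k=2^j$ and
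$$B=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A=\begin{pmatrix}B&B^k-I\\0&B\end{pmatrix}\in SL_4(\Z).$$
The group $\Z^4\rtimes_A\Z$ has a presentation of total length $O(j)$: name $t^k$ by repeated squaring, and write $(B^k-I)x$ as the commutator of $t^k$ with $x$. On the other hand $\tau(\chi_B(A))=5|\det(B^k-I)|$ grows exponentially in $k$ and is bounded by a polynomial in $h(A)$. So a triangulation needs at least a constant times $2^j$ simplices.

The exact values remain open, even in dimension four.

\begin{prob}
Is $2\ell(A)$ the least number of pentachora in an ideal triangulation of the Cappell-Shaneson knot complement $CS(A)$? Is every finite cyclic cover of $M$ a minimal ideal triangulation?
\end{prob}

A positive answer would be the four-dimensional analogue of the minimality of the Floyd-Hatcher triangulations. The $k$-fold cover of $M$ has $2k$ pentachora, while Proposition \ref{mahler} guarantees only about $0.7k$. By Proposition \ref{sharp}, a smaller ideal triangulation would either fail to be layered or contain a triangle with two sides on the same edge of its infinite cyclic cover.

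\begin{thebibliography}{99}

\bibitem{BF} F.~Bertolotti, R.~Frigerio, {\it Integral filling volume, complexity and integral simplicial volume of $3$-dimensional mapping tori}, arXiv:2303.07730.

\bibitem{BH} F.~Bertolotti, E.~Hadziosmanovic, {\it On the integral simplicial volume of cyclic covers of mapping tori}, arXiv:2510.11651.

\bibitem{BBH} R.~Budney, B.~A.~Burton, J.~Hillman, {\it Triangulating a Cappell-Shaneson knot complement}, Math. Res. Lett. 19 (2012), 1117--1126.

\bibitem{Spun} R.~A.~Burke, B.~Burton, A.~Ray, J.~Spreer, F.~Thompson, O.~Zymaris, {\it Triangulating spun $2$-knot complements}, arXiv:2607.05923.

\bibitem{CS} S.~Cappell, J.~Shaneson, {\it There exist inequivalent knots with the same complement}, Ann. of Math. 103 (1976), 349--353.

\bibitem{CoSl} J.~H.~Conway, N.~J.~A.~Sloane, {\it Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992), 55--68.

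\bibitem{FM} V.~Faber, M.~Murphy, {\it PL standardness of the four-pentachoron census sphere $Q$}, arXiv:2610.27283.

\bibitem{FH} W.~Floyd, A.~Hatcher, {\it Incompressible surfaces in punctured-torus bundles}, Topology Appl. 13 (1982), 263--282.

\bibitem{Issa} A.~Issa, {\it Triangulating Cappell-Shaneson homotopy $4$-spheres}, Master's thesis, University of Melbourne, 2017.

\bibitem{JRST} W.~Jaco, H.~Rubinstein, J.~Spreer, S.~Tillmann, {\it On minimal ideal triangulations of cusped hyperbolic $3$-manifolds}, arXiv:1808.02836.

\bibitem{LP} M.~Lackenby, J.~S.~Purcell, {\it The triangulation complexity of elliptic and sol $3$-manifolds}, arXiv:2212.04683.

\bibitem{LMR} A.~Lubotzky, S.~Mozes, M.~S.~Raghunathan, {\it The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES 91 (2000), 5--53.

\bibitem{Mar} D.~Marker, {\it Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

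\bibitem{MP} S.~Matveev, E.~Pervova, {\it Lower bounds for the complexity of three-dimensional manifolds}, Dokl. Akad. Nauk 378 (2001), 151--152.

\bibitem{Sou} C.~Soul\'e, {\it Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999), 209--221.

\end{thebibliography}

\end{document}
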